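\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Oe}{\Omega_{\epsilon_0}}
\newcommand{\tc}{\tilde c}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}

\title{A Short Proof of the Bao--Zhang Sensitivity Theorem for the Wave Equation with Caustics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bao and Zhang proved that a velocity field which is near a fold-regular one, and which satisfies finitely many orthogonality conditions, coincides with it as soon as the two dynamic Dirichlet-to-Neumann (DDtN) maps are close. We give an elementary proof in three parts: (1) one Gaussian beam and one energy identity show that, for close DDtN maps, the unweighted X-ray transform of the perturbation is quadratically small; (2) for a fold-regular field, a local average of this transform is an explicit convolution up to a compact error; (3) interpolation then forces the perturbation to vanish. The proof uses no reflected waves, no linearization of the Hamiltonian flow and no microlocal calculus. The equality of the scattering relations is a by-product, and in three dimensions the closeness in $H^{17/2}$ may be relaxed to closeness in $H^s$ for any $s>7$.
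\end{abstract}

\section{Introduction}

The subject of this paper is the sensitivity of boundary measurements of waves to a change in the wave speed. Let $\Om\subset\R^d$, $d\ge2$, be a bounded domain whose boundary $\Gamma$ is smooth and strictly convex, with outer unit normal $\nu$. For a velocity field $c$, put $P_c=c^{-2}\p_t^2-\Delta$ and consider
\begin{equation}\label{wave}
P_cv=0\ \text{ in }\R_+\times\Om,\qquad v=v_t=0\ \text{ at }t=0,\qquad v=f\ \text{ on }\R_+\times\Gamma .
\end{equation}
The measurements are given by the DDtN map $\Lambda_cf=\p_\nu v$.

That $\Lambda_c$ determines $c$ goes back to Belishev \cite{B87}. For simple metrics, H\"older estimates were obtained by Stefanov and Uhlmann \cite{SU05} and by Bellassoued and Dos Santos Ferreira \cite{BF11}. Bao and Zhang \cite{BZ14} allowed caustics and found a different phenomenon. If two non-trapping fields equal one near $\Gamma$ and their DDtN maps are close, then their scattering relations are exactly equal. From this they deduced their main theorem, restated below as Theorem \ref{thm3}, in which the fields themselves are equal. Their proof constructs incident and reflected Gaussian beams in both media, linearizes the Hamiltonian flow to get an X-ray transform with a $2d\times2d$ matrix weight, and inverts a truncated normal operator microlocally. They extended the method to anisotropic metrics in \cite{BZ17}.

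Stefanov, Uhlmann and Vasy \cite{SUV16} shortened the step concerning the scattering relation. Their argument keeps the reflected wave and relies on semiclassical Fourier integral operators. Combining it with \cite{SUV-JAMS}, they obtained equality of the fields under a different hypothesis, the existence of a convex foliation. We know of no simplification of the other steps under the fold-regular hypothesis.

Our approach is as follows. Let $q=\ln c^2-\ln\tc^2$, and let $u$ be a Gaussian beam of frequency $\lambda$ for $c$, which travels along a ray $\gamma$ and crosses $\Gamma$ without reflection. While $\lambda\|q\|_{C^1}^2$ is small, the function
\[
w=u\,\exp\Big(\frac{i\lambda}{2}\int_0^tq(\gamma(s))\,ds\Big)
\]
is an approximate solution for $\tc$. We choose $\lambda$ so that $w$ comes in as $u$ and goes out as $-u$. An energy identity shows that two approximate solutions cannot behave in this way when the DDtN maps are close. So $\lambda\|q\|^2_{C^1}$ is not small, which says that $\int_\gamma q=O(\|q\|_{C^1}^2)$. Thus we only have to invert the scalar, unweighted X-ray transform. We average it over directions and apply Plancherel's theorem. The matrix weight survives only in the definition of ``fold-regular'', and Lemma \ref{lem-good} removes it.

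Several ingredients are borrowed. The use of Gaussian beams in this problem is due to \cite{BZ14}, and their construction is classical \cite{R82}. The factor in $w$ is the familiar eikonal, or Rytov, phase correction. X-ray transforms of the perturbation have been read off directly from waves in \cite{BF11} for simple metrics, and by Wang and Liao \cite{WL26} for the Helmholtz equation with caustics. The latter work, which builds on that of Ceki\'c, Krupchyk, Sahoo and Uhlmann, compares the phases of high order beams in two media at a given frequency and also has an error quadratic in the $C^1$ norm. Complete sets of geodesics and the separation of the diagonal from the caustics come from \cite{SU08,SU12}; see \cite{HU18} for estimates like our Theorem \ref{thm2} under other assumptions on the conjugate points. The final interpolation follows \cite{SU09,BZ14}. Beyond textbook facts, the only result we quote is the boundary regularity of the constant coefficient wave equation \cite{LLT86}.

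Section 2 fixes the setting and Section 3 states the results. The beam and the energy identity are in Section 4, and they are applied in Section 5. Section 6 treats the X-ray transform. The main theorem is proved in Section 7.

\medskip
The following conventions are in force.
\begin{enumerate}
\item $|\cdot|$ is the Euclidean norm, the dot product is bilinear, and $M^\dag$ is the transpose of $M$. Functions in $L^2(\Oe)$ are extended by zero.
\item $A\lesssim B$ and $A=O(B)$ mean $|A|\le CB$. Up to Section 5, unless $c$ is assumed smooth, $C$ depends only on $\Om$ and the parameters $M_0,\epsilon_0,\epsilon_1,T$ below. When a smooth background $c$ is fixed, $C$ may also depend on $c$, on Sobolev exponents and on cut-off functions.
\end{enumerate}

\section{Preliminaries}

Let $\HH^t$ be the flow of the Hamiltonian $\frac12c^2|\xi|^2$, and let $\pi(x,\xi)=x$. On $S^*\R^d=\{c(x)|\xi|=1\}$ this flow agrees with the Hamiltonian flow of $G=c(x)|\xi|$, and also with the flow of the vector field
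\[
V(x,\xi)=\big(\xi/|\xi|^2,\,-\nabla\ln c(x)\big).
\]
A \emph{ray} is the projection of an orbit in $S^*\R^d$. Put $\Oe=\{x\in\Om:\dist(x,\Gamma)>\epsilon_0\}$ and $K=\{x\in\Om:\dist(x,\Gamma)\ge\epsilon_0\}$.

\begin{definition}[\cite{BZ14}]
The class $\mathfrak A=\mathfrak A(M_0,\epsilon_0,\Om,T)$ consists of all $c\in C^3(\R^d)$ such that $M_0^{-1}\le c\le M_0$, $\|c\|_{C^3}\le M_0$, $\operatorname{supp}(c-1)\subset\Oe$, and $\HH^T(S^*\Om)\cap S^*\Om=\emptyset$.
\end{definition}

\begin{lem}\label{lem-ray}
Let $c\in\mathfrak A$ and let $\gamma$ be a ray meeting $\Om$. Then $\{t:\gamma(t)\in\Om\}$ is an interval $(t_0,t_1)$ of length at most $T$. If $\gamma$ meets $K$, then
\begin{equation}\label{transv}
\dist(\gamma(t),\Gamma)\ge\frac{\epsilon_0}{T}\min\{|t-t_0|,|t-t_1|\},\qquad t\in\R .
\end{equation}
\end{lem}

\begin{proof}
The signed distance $\rho$ to $\Gamma$, positive in $\Om$, is concave, so $K$ is convex. Rays are straight outside $K$, hence cannot leave $K$ and return. The first claim now follows from the convexity of $\Om$ and the non-trapping condition. A ray meeting $K$ consists of an arc in $K$, where \eqref{transv} is clear, and two half-lines. On the incoming one, $\rho(\gamma(t))$ is concave, vanishes at $t_0$ and reaches $\epsilon_0$ by the time $t_0+T$. This gives \eqref{transv} there. The outgoing half-line is symmetric.
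\end{proof}

The \emph{scattering relation} $\mathfrak S_c$ sends the point and direction of entry of a ray to those of its exit. For $(x,\theta)\in\Om\times\Sp$ let $\gamma_{x,\theta}(t)=\pi\HH^t(x,\theta/c(x))$. The X-ray transform is
\[
I_cf(x,\theta)=\int_{-T}^Tf(\gamma_{x,\theta}(t))\,dt,\qquad f\in L^2(\Oe).
\]
If $c$ is smooth, then each $\HH^t$ is a smooth diffeomorphism of $S^*\R^d$. The chain rule and a change of variables then give
\begin{equation}\label{I-bounded}
\|I_cf\|_{H^m(\Om\times\Sp)}\lesssim\|f\|_{H^m(\R^d)},\qquad m=0,1,2 .
\end{equation}

As in \cite{BZ14}, DDtN maps are compared in the operator norm
\[
\|\cdot\|_*=\|\cdot\|_{H^1_0([0,3\epsilon_1/4]\times\Gamma)\to L^2([0,T+\epsilon_1]\times\Gamma)} .
\]
There $\epsilon_1$ is a small constant determined by $\epsilon_0$; here it may be any positive number. Let $\tau\in[T+\epsilon_1/2,T+\epsilon_1]$ be arbitrary, and put $Q=(0,\tau)\times\R^d$ and $\Sigma=(0,\tau)\times\Gamma$. The DDtN maps are causal and commute with time delays, so a partition of unity in $t$ gives
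\begin{equation}\label{long}
\|(\Lambda_{\tc}-\Lambda_c)f\|_{L^2(\Sigma)}\lesssim\|\Lambda_{\tc}-\Lambda_c\|_*\|f\|_{H^1(\Sigma)},\qquad f\in H^1_0(\Sigma).
\end{equation}

Finally, suppose that $P_cv=F$ in $(0,\tau)\times\Om$, with zero Cauchy data and with Dirichlet data $f\in H^1(\Sigma)$ vanishing at $t=0$. Then
\begin{equation}\label{LLT}
\|v\|_{H^1((0,\tau)\times\Om)}+\|\p_\nu v\|_{L^2(\Sigma)}\lesssim\|F\|_{L^2}+\|f\|_{H^1(\Sigma)} .
\end{equation}
For $c\equiv1$ this is contained in \cite[Theorem 2.1]{LLT86}. It follows for all $c\in\mathfrak A$ with a uniform constant. Indeed, take a cut-off $\chi$ equal to $1$ near $\Gamma$ and to $0$ near $K$, and let $v_1$ solve \eqref{wave} with speed $1$. The energy inequality bounds $v-\chi v_1$ in $H^1$, and the case $c\equiv1$ then applies to $\chi v$.

\section{Statement of the main results}

For $c,\tc\in\mathfrak A$ we always write $q=\ln c^2-\ln\tc^2$.

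\subsection{Consequences of the closeness of two DDtN maps}

\begin{thm}\label{thm1}
There is $\delta>0$, depending only on $\Om,M_0,\epsilon_0,\epsilon_1,T$, such that for all $c,\tc\in\mathfrak A$ with $\|\Lambda_{\tc}-\Lambda_c\|_*\le\delta$:
\begin{enumerate}
\item[(a)] $\|I_cq\|_{L^\infty}\lesssim\|q\|_{C^1}^2$;
\item[(b)] $\mathfrak S_c=\mathfrak S_{\tc}$, and the travel times agree.
\end{enumerate}
\end{thm}

Part (b) is \cite[Theorem 3.1]{BZ14}. Only part (a) is needed for the main theorem.

\subsection{Fold-regular fields and stability for the X-ray transform}

Let $c\in\mathfrak A$ be smooth. We recall the hypothesis of \cite[Section 3]{BZ14}. Put $\phi(x,\xi)=\pi\HH^1(x,\xi)$. Define a smooth invertible $2d\times2d$ matrix $\Phi$ on $S^*\Om$ by
\begin{equation}\label{Phi}
\frac{d}{dt}\Phi(\HH^tz)=-\Phi(\HH^tz)\,DV(\HH^tz),
\end{equation}
with $\Phi=Id$ where the orbit enters $\Om$. For $(x,\omega)\in S^*\Om$ and $t>0$ with $\phi(x,t\omega)\in\Om$, set
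\[
W(x,t\omega)=t^{1-d}\big\{\Phi(x,\omega)^\dag\,\Phi(\HH^t(x,\omega))+\Phi(x,-\omega)^\dag\,\Phi(\HH^{-t}(x,-\omega))\big\}.
\]

\begin{definition}[\cite{BZ14}]\label{def-fold}
A critical point $\xi_*$ of $\phi(x_*,\cdot)$ is \emph{fold-regular} if it is of fold type and there are neighborhoods $U$ of $x_*$ and $B$ of $(x_*,\xi_*)$ such that, for every $\chi\in C_0^\infty(B)$, the operator
\begin{equation}\label{germ}
f\mapsto\int W(x,\xi)f(\phi(x,\xi))\chi(x,\xi)\,c(x)^d\,d\xi
\end{equation}
is compact from $L^2(\Oe,\R^{2d})$ to $H^1(U,\R^{2d})$. The field $c$ is \emph{fold-regular} if each $x\in\Om$ admits a compact set $\mathcal Z(x)\subset S_x^*\R^d$ with two properties:
\begin{enumerate}
\item all critical points of $\phi(x,\cdot)$ on the lines $\R\omega$, $\omega\in\mathcal Z(x)$, are fold-regular;
\item every vector is orthogonal to some element of $\mathcal Z(x)$.
\end{enumerate}
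\end{definition}

\begin{thm}\label{thm2}
Let $c\in\mathfrak A$ be smooth and fold-regular. Then the kernel $\mathfrak L_0$ of $I_c$ in $L^2(\Oe)$ has finite dimension, and
\[
\|f\|_{L^2}\lesssim\|I_cf\|_{H^1(\Om\times\Sp)}\qquad\text{for all }f\in L^2(\Oe)\text{ with }f\perp\mathfrak L_0 .
\]
\end{thm}

This takes the place of the local estimate for the matrix-weighted transform in \cite[Theorem 3.2]{BZ14}, which we neither use nor reprove.

\subsection{Sensitivity of the recovery of the velocity field}

The main theorem is the following.

\begin{thm}\label{thm3}
Let $c\in\mathfrak A$ be smooth and fold-regular, and let $s>d+4$. There are a finite dimensional space $\mathfrak L\subset L^2(\Oe,\R^d)$ and numbers $\delta,\delta'>0$ such that any $\tc\in\mathfrak A$ with
\[
\|\tc-c\|_{H^s(\Om)}\le\delta',\qquad\nabla(\ln c^2-\ln\tc^2)\perp\mathfrak L,\qquad\|\Lambda_{\tc}-\Lambda_c\|_*\le\delta
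\]
is equal to $c$.
\end{thm}

\begin{rmk}
The case $d=3$, $s=17/2$ is \cite[Theorem 3.3]{BZ14}. Our space satisfies $\dim\mathfrak L\le\dim\mathfrak L_0$, so the orthogonality condition is void when $I_c$ is injective.
\end{rmk}

\section{Gaussian beams and an energy identity}

Let $c\in\mathfrak A$. Fix an orbit $(\gamma(t),\xi(t))$ in $S^*\R^d$ whose ray meets $K$ and enters $\Om$ at $t_0=\epsilon_1/4$. By Lemma \ref{lem-ray}, both $\gamma(0)$ and $\gamma(\tau)$ are at distance at least $2r_0$ from $\Om$, where $r_0=\epsilon_0\epsilon_1/(8T)$. For $\lambda\ge1$ write
\[
y=x-\gamma(t),\qquad g=\lambda^{d/4}e^{-\kappa\lambda|y|^2},
\]
where $\kappa>0$ is a small constant, uniform over $\mathfrak A$, chosen below. The integral of $g^2$ over $\Gamma$ at time $t$ is $O(\lambda^{1/2}e^{-\kappa\lambda\dist(\gamma(t),\Gamma)^2})$. Hence \eqref{transv} gives
\begin{equation}\label{g-norm}
\|g\|_{L^2(Q)}+\|g\|_{L^2(\Sigma)}\lesssim1 .
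\end{equation}

We need only the lowest order beam of \cite{R82}. The proof is included to show that $C^3$ bounds suffice.

\begin{lem}\label{lem-beam}
There is $u\in C^2(\overline Q)$, supported in $|y|\le r_0$, such that $\|\nabla u(0,\cdot)\|_{L^2}\gtrsim1$ and
\begin{align}
\lambda|u|+\lambda^{3/2}|y||u|+|\nabla_{t,x}u|&\lesssim g,\label{beam1}\\
|P_cu|+|u_t+i\lambda u|+\lambda^{-1}|u_{tt}+\lambda^2u|&\lesssim\lambda^{-1/2}g.\label{beam2}
\end{align}
For $t$ near $0$, $u$ depends only on $\lambda$, $\gamma(0)$ and $\xi(0)$.
\end{lem}

\begin{proof}
Along the orbit, solve the linear system
\[
\dot Y=G_{\xi x}Y+G_{\xi\xi}Z,\qquad\dot Z=-G_{xx}Y-G_{x\xi}Z,\qquad Y(0)=Id,\quad Z(0)=i\,Id .
\]
It preserves the relations $Y^\dag Z=Z^\dag Y$ and $\bar Y^\dag Z-\bar Z^\dag Y=2i\,Id$. The second gives $|v|^2\le|Yv||Zv|$ for all $v$, so $Y^{-1}$ exists and is bounded. Then $M=ZY^{-1}$ is symmetric and bounded, $\operatorname{Im}M=(Y\bar Y^\dag)^{-1}\ge4\kappa$ for a uniform $\kappa>0$, and
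\[
\dot M+G_{xx}+G_{x\xi}M+MG_{\xi x}+MG_{\xi\xi}M=0 .
\]
Put $\varphi=\xi(t)\cdot y+\frac12y\cdot M(t)y$. Hamilton's equations and the equation for $M$ say that the Taylor polynomial of degree two of $\varphi_t+c\sqrt{\nabla\varphi\cdot\nabla\varphi}$ at $y=0$ vanishes. Thus
\[
\varphi_t=-1+O(|y|),\qquad c^{-2}\varphi_t^2-\nabla\varphi\cdot\nabla\varphi=O(|y|^3).
\]
Define $a(t)$ by $\dot a=\frac12(c^2P_c\varphi)|_{y=0}\,a$ and $a(0)=1$. The functions $\gamma,\xi,M,a$ are uniformly bounded in $C^2$. Take a fixed $\chi\in C_0^\infty(\{|y|<r_0\})$ equal to $1$ for $|y|\le r_0/2$, and set
\[
u=\lambda^{d/4-1}\chi(y)a(t)e^{i\lambda\varphi}.
\]
Since $2c^{-2}\varphi_t\dot a+aP_c\varphi=O(|y|)$, we get
\[
P_cu=\lambda^{d/4-1}e^{i\lambda\varphi}\,O(\lambda^2|y|^3+\lambda|y|+1).
\]
Now \eqref{beam1} and \eqref{beam2} follow from $\varphi_t=-1+O(|y|)$ and the bound $\lambda^{d/4}|y|^j|e^{i\lambda\varphi}|\lesssim\lambda^{-j/2}g$. At $t=0$ and for $|y|<r_0/2$ we have $|\nabla u|\ge\lambda^{d/4}e^{-\lambda|y|^2/2}$, which gives the lower bound. The last claim holds because $c=1$ near $\gamma(0)$.
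\end{proof}

The next lemma is the only place where the DDtN maps are used.

\begin{lem}\label{lem-energy}
Let $\tc\in\mathfrak A$. Let $w\in C^2(\overline Q)$ have compact support, vanish near $\{0,\tau\}\times\overline\Om$, and satisfy $\|w_t\|_{L^2(Q)}+\|w_t\|_{L^2(\Sigma)}\lesssim1$. Put
\[
E(t)=\int_{\R^d\setminus\Om}(u_t\bar w_t+\nabla u\cdot\nabla\bar w)\,dx .
\]
Then
\[
|E(\tau)-E(0)|\lesssim\|\Lambda_{\tc}-\Lambda_c\|_*+\lambda^{-1/2}+\|P_{\tc}w\|_{L^2(Q)} .
\]
\end{lem}

\begin{proof}
Let $f=u|_\Sigma\in H_0^1(\Sigma)$. By \eqref{g-norm}--\eqref{beam2} we have $\|f\|_{H^1(\Sigma)}+\|u_t\|_{L^2(Q)}\lesssim1$ and $\|P_cu\|_{L^2(Q)}\lesssim\lambda^{-1/2}$. Apply \eqref{LLT} to the difference between $u$ and the solution of \eqref{wave}. This gives $\|\Lambda_cf-\p_\nu u\|_{L^2(\Sigma)}\lesssim\lambda^{-1/2}$, so by \eqref{long}
\begin{equation}\label{neumann}
\|\Lambda_{\tc}f-\p_\nu u\|_{L^2(\Sigma)}\lesssim\|\Lambda_{\tc}-\Lambda_c\|_*+\lambda^{-1/2}.
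\end{equation}

Let $\tilde v$ solve \eqref{wave} with speed $\tc$ and data $f$. Then $\|\tilde v_t\|_{L^2}\lesssim1$ by \eqref{LLT}. Moreover $\tilde v\in H^2$, by \eqref{LLT} for the data $f_t$ and elliptic regularity. Integrate the identity
\[
\p_t\big(\tc^{-2}v_t\bar w_t+\nabla v\cdot\nabla\bar w\big)-\operatorname{div}\big(\bar w_t\nabla v+v_t\nabla\bar w\big)=\bar w_tP_{\tc}v+v_tP_{\tc}\bar w
\]
over $(0,\tau)\times\Om$ with $v=\tilde v$. Integrate it also over the exterior, where $c=\tc=1$, with $v=u$. When the results are added, the two boundary terms $f_t\p_\nu\bar w$ cancel, and we obtain
\begin{align*}
E(\tau)-E(0)={}&\int_\Sigma(\Lambda_{\tc}f-\p_\nu u)\bar w_t+\int_0^\tau\!\!\int_\Om\tilde v_tP_{\tc}\bar w\\
&+\int_0^\tau\!\!\int_{\R^d\setminus\Om}\big(\bar w_tP_cu+u_tP_{\tc}\bar w\big).
\end{align*}
The lemma follows from \eqref{neumann} and the Cauchy--Schwarz inequality.
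\end{proof}

\section{Proof of Theorem \ref{thm1}}

A ray which misses $K$ is a straight line for both fields, and $q$ vanishes on it. So we need only consider a ray $\gamma$ as in Section 4, together with its beam $u$.

\medskip
\noindent\textbf{Proof of (a).}
Put $\varepsilon=\|q\|_{C^1}\lesssim1$, $p(t)=q(\gamma(t))$ and $J=\int_0^\tau p\,dt$. We must show that $|J|\lesssim\varepsilon^2$. Clearly $|J|\le T\varepsilon$. If $|J|>2\pi$, then $|J|\le J^2\le T^2\varepsilon^2$. We may therefore assume that $0<|J|\le2\pi$, and we set
\[
\lambda=\frac{2\pi}{|J|},\qquad\psi(t)=\frac12\int_0^tp(s)\,ds,\qquad w=e^{i\lambda\psi}u .
\]
By \eqref{beam1} we have $|w_t|\lesssim g$, so Lemma \ref{lem-energy} applies to $w$.

\medskip
Step 1. We estimate $P_{\tc}w$. Since $c^2P_{\tc}=e^q\p_t^2-c^2\Delta$, Lemma \ref{lem-beam} gives
\begin{align*}
e^{-i\lambda\psi}c^2P_{\tc}w
&=c^2P_cu+(e^q-1)u_{tt}+e^q\Big(i\lambda pu_t+\frac{i\lambda}2\dot p\,u-\frac{\lambda^2}4p^2u\Big)\\
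&=\lambda^2\Big(1-e^q+e^qp-\frac14e^qp^2\Big)u+O\big((\lambda^{-1/2}+\varepsilon\lambda^{1/2})g\big).
\end{align*}
The coefficient of $\lambda^2u$ is $p-q+O(\varepsilon^2)=O(\varepsilon|y|+\varepsilon^2)$. By \eqref{beam1} and \eqref{g-norm},
\[
\|P_{\tc}w\|_{L^2(Q)}\lesssim\lambda^{-1/2}+\varepsilon\lambda^{1/2}+\varepsilon^2\lambda .
\]

Step 2. By the choice of $\lambda$, we have $w=u$ near $t=0$ and $w=-u$ near $t=\tau$. Hence $E(0)\gtrsim1$ and $E(\tau)\le0$. Also $\lambda^{-1/2}\lesssim\varepsilon\lambda^{1/2}$, because $|J|\le T\varepsilon$. Lemma \ref{lem-energy} now yields
\[
1\lesssim\delta+(\varepsilon^2\lambda)^{1/2}+\varepsilon^2\lambda .
\]
For $\delta$ small this forces $\varepsilon^2\lambda\gtrsim1$, that is, $|J|\lesssim\varepsilon^2$. \qed

\medskip
\noindent\textbf{Proof of (b).}
Let $\tilde\gamma$ be the ray of $\tc$ which agrees with $\gamma$ until it reaches $K$. This time let $w$ be the beam of Lemma \ref{lem-beam} for $\tc$ and $\tilde\gamma$. Again $w=u$ near $t=0$, so $E(0)\gtrsim1$. If $\gamma(\tau)\ne\tilde\gamma(\tau)$, then $E(\tau)\to0$ as $\lambda\to\infty$ by \eqref{beam1}, and Lemma \ref{lem-energy} gives $1\lesssim\delta$. For small $\delta$ we conclude that $\gamma(\tau)=\tilde\gamma(\tau)$ for every $\tau\in[T+\epsilon_1/2,T+\epsilon_1]$. So both rays leave $\Om$ along the same parametrized line, and their exit points, directions and times agree. \qed

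\section{The unweighted X-ray transform with caustics}

In this section $c$ is smooth and fold-regular. We write $\exp_xv=\phi(x,v/c(x)^2)$, so that $\exp_x(r\theta)=\gamma_{x,\theta}(r/c(x))$ and $\exp_xv=x+v+O(|v|^2)$.

\subsection{Removal of the matrix weight}

For a scalar function $a\in C_0^\infty(\Om\times\R^d)$ put
\[
\mathfrak N_af(x)=\int a(x,v)f(\exp_xv)\,dv .
\]
Let $\mathcal G$ be the union of all open sets $B\subset\Om\times\R^d$ such that $\mathfrak N_a:L^2(\Oe)\to H^1(\R^d)$ is compact for every $a\in C_0^\infty(B)$. By a partition of unity, $\mathfrak N_a$ is compact for every $a\in C_0^\infty(\mathcal G)$.

\begin{lem}\label{lem-good}
Let $x\in\Om$. If $\xi$ is a regular point or a fold-regular critical point of $\phi(x,\cdot)$, then $(x,c(x)^2\xi)\in\mathcal G$.
\end{lem}

\begin{proof}
Near a regular point, the substitution $y=\exp_xv$ shows that $\mathfrak N_a$ has a smooth, compactly supported kernel. If $\phi(x,\xi)\notin K$, then $\mathfrak N_a=0$ for $a$ of small support. In the remaining case it is enough to show that $W(x,\xi)\ne0$. For then some entry $W_{jk}$ has no zero near $(x,\xi)$. Dividing $\chi$ by $W_{jk}$ and by a power of $c$, we realize any $\mathfrak N_a$ with $a$ of small support as the $(j,k)$ entry of an operator \eqref{germ}.

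Write $\xi=t\omega$ with $\omega\in S_x^*\R^d$ and $t>0$. Take $\eta\ne0$ in the kernel of $d_\xi\phi(x,\xi)$. By the Gauss lemma $\eta\perp\omega$, so $\eta$ is the velocity at $\sigma=0$ of a curve $\omega_\sigma$ in $S_x^*\R^d$ through $\omega$. The variation $X(s)=\p_\sigma\HH^s(x,\omega_\sigma)|_{\sigma=0}$ solves $\dot X=DV\,X$. By \eqref{Phi}, $\Phi X$ is constant along the orbit, and so
\[
\Phi(\HH^t(x,\omega))X(t)=\Phi(x,\omega)X(0).
\]
The reversed orbits $\HH^{-s}(x,-\omega_\sigma)$ differ from $\HH^s(x,\omega_\sigma)$ only in the sign of the covector. The spatial components of $X(0)=(0,\eta)$ and of $X(t)$ vanish, so the variation of the reversed orbits equals $-X(s)$ at $s=0$ and at $s=t$. The same conservation law therefore gives
\[
\Phi(\HH^{-t}(x,-\omega))X(t)=\Phi(x,-\omega)X(0).
\]
Consequently
\[
X(0)\cdot W(x,\xi)X(t)=t^{1-d}\big(|\Phi(x,\omega)X(0)|^2+|\Phi(x,-\omega)X(0)|^2\big)>0 .\qedhere
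\]
\end{proof}

\subsection{A local estimate}

\begin{lem}\label{lem-local}
Every $x_*\in\Om$ has a neighborhood $U\subset\Om$ with the following property. For each $\chi\in C_0^\infty(U)$ there is a compact operator $\mathfrak K:L^2(\Oe)\to H^1(\R^d)$ such that
\[
\|\chi f\|_{L^2}\lesssim\|I_cf\|_{H^1(\Om\times\Sp)}+\|\mathfrak Kf\|_{H^1},\qquad f\in L^2(\Oe).
\]
\end{lem}

\begin{proof}
Step 1. We average over good directions. Let $\mathcal Z\subset\Sp$ be the set of directions of $\pm\mathcal Z(x_*)$. By Lemma \ref{lem-good}, the compact set $\{(x_*,r\theta):\theta\in\mathcal Z,\ |r|\le2M_0T\}$ lies in the open set $\mathcal G$. So we can choose $U$ and an even function $0\le\alpha\in C^\infty(\Sp)$, equal to $1$ near $\mathcal Z$, such that
\begin{equation}\label{cone}
(x,r\theta)\in\mathcal G\qquad\text{for }x\in U,\ \theta\in\operatorname{supp}\alpha,\ |r|\le2M_0T .
\end{equation}
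Put $k(v)=|v|^{1-d}\alpha(v/|v|)$. In polar coordinates,
\[
Nf(x):=\chi(x)\int k(v)f(\exp_xv)\,dv=\frac12\chi(x)c(x)\int_{\Sp}\alpha(\theta)I_cf(x,\theta)\,d\theta .
\]
In particular $\|Nf\|_{H^1}\lesssim\|I_cf\|_{H^1}$.

\medskip
Step 2. We introduce a Euclidean model for $N$. Let $\beta=b*b$, where $b\in C_0^\infty(\R)$ is even and nonnegative, with $\int b^2=1$. Then $\beta$ is even, $\beta(0)=1$, $\hat\beta\ge0$ and $\hat\beta(0)>0$. The Fourier transform of $k_0(v)=\beta(|v|)k(v)$ satisfies
\[
\hat k_0(\zeta)=\frac12\int_{\Sp}\alpha(\theta)\hat\beta(\theta\cdot\zeta)\,d\theta\gtrsim(1+|\zeta|)^{-1}.
\]
Indeed, $\alpha=1$ on a cap of fixed radius centered at a point of $\mathcal Z\cap\zeta^\perp$. Within this cap, $\hat\beta(\theta\cdot\zeta)\gtrsim1$ on a band about $\zeta^\perp$ of width comparable to $(1+|\zeta|)^{-1}$. By Plancherel's theorem,
\[
\|\chi f\|_{L^2}\lesssim\|k_0*(\chi f)\|_{H^1}.
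\]

Step 3. It remains to show that $\mathfrak Kf=Nf-k_0*(\chi f)$ is compact. Let $\chi_0(v)$ be a cut-off equal to $1$ near $0$, supported in a ball on which $\exp_x$ is a diffeomorphism for all $x\in\operatorname{supp}\chi$. Split $k=\chi_0k+(1-\chi_0)k$ in the definition of $N$. Since $f(\exp_xv)=0$ for $|v|\ge M_0T$, \eqref{cone} shows that the second part has the form $\mathfrak N_a$ with $a\in C_0^\infty(\mathcal G)$. It is therefore compact.

In the first part substitute $y=\exp_xv$. The inverse $v(x,y)$ is smooth, and $v(x,y)-(y-x)$ vanishes to second order on the diagonal. The resulting kernel is $A(x,y)k(v(x,y))$, where $A\in C_0^\infty$ and $A(y,y)=\chi(y)$. Subtracting the kernel of the model leaves
\[
R(x,y)=A(x,y)\big[k(v(x,y))-k(y-x)\big]+\big[A(x,y)-\beta(|y-x|)\chi(y)\big]k(y-x).
\]
The second bracket is smooth and vanishes on the diagonal, and $|\nabla^jk(v)|\lesssim|v|^{1-d-j}$. The mean value theorem thus gives
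\[
|R(x,y)|\lesssim|x-y|^{2-d},\qquad|\nabla_xR(x,y)|\lesssim|x-y|^{1-d}.
\]
By the first bound, $\nabla_xR$ is also the distributional gradient. A compactly supported kernel which is $O(|x-y|^{1-d})$ defines a compact operator on $L^2$: removing the region $|x-y|<r$ makes it Hilbert--Schmidt, and changes the operator by $O(r)$ in norm by Schur's test. Hence $R$ defines a compact operator from $L^2$ to $H^1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Lemma \ref{lem-local} and a partition of unity on $K$ provide finitely many compact operators $\mathfrak K_j$ such that
\[
\|f\|_{L^2}\lesssim\|I_cf\|_{H^1}+\sum_j\|\mathfrak K_jf\|_{H^1},\qquad f\in L^2(\Oe).
\]
So every bounded sequence $f_n$ with $\|I_cf_n\|_{H^1}\to0$ has a subsequence converging in $L^2$, and by \eqref{I-bounded} the limit lies in $\mathfrak L_0$. In particular the unit ball of $\mathfrak L_0$ is compact, whence $\dim\mathfrak L_0<\infty$. If the asserted estimate failed, there would be such a sequence of unit vectors in $\mathfrak L_0^\perp$. Its limit would be a unit vector in $\mathfrak L_0\cap\mathfrak L_0^\perp$, which is impossible. \qed

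\section{Recovery of the velocity field from the DDtN map}

\textbf{Proof of Theorem \ref{thm3}.} Take $\delta$ from Theorem \ref{thm1}.

\medskip
Step 1. Let $\mathfrak L$ consist of the restrictions to $\Oe$ of the vector fields
\[
F_h(x)=\Big(\int_{-\infty}^{x_1}h(r,x_2,\dots,x_d)\,dr,\,0,\dots,0\Big),\qquad h\in\mathfrak L_0 .
\]
Since $q$ has compact support in $\Oe$, we have $\int\nabla q\cdot F_h=-\int qh$. Thus $\nabla q\perp\mathfrak L$ means that $q\perp\mathfrak L_0$.

\medskip
Step 2. We apply in turn Theorem \ref{thm2}, interpolation on $\Om\times\Sp$, and Theorem \ref{thm1}(a) together with \eqref{I-bounded}:
\[
\|q\|_{L^2}^2\lesssim\|I_cq\|_{H^1}^2\lesssim\|I_cq\|_{L^2}\|I_cq\|_{H^2}\lesssim\|q\|_{C^1}^2\|q\|_{H^2}.
\]
Let $\sigma=s/2-1$. Then $\sigma>d/2+1$, so $\|q\|_{C^1}\lesssim\|q\|_{H^\sigma}$. Use the inequality $\|q\|_{H^m}\le\|q\|_{L^2}^{1-m/s}\|q\|_{H^s}^{m/s}$ with $m=\sigma$ and $m=2$. As $2\sigma+2=s$, the result is
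\[
\|q\|_{L^2}^2\lesssim\|q\|_{L^2}^2\,\|q\|_{H^s}.
\]
Finally, $q=-2\ln\big(1+(\tc-c)/c\big)$, the function $\tc-c$ is supported in $K$, and $H^s$ is a Banach algebra. Hence $\|q\|_{H^s}\lesssim\delta'$ for small $\delta'$. If $\delta'$ is small enough, the last display forces $q=0$, that is, $\tc=c$. \qed

\end{document}
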